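\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\def\Pr{\mathbb P}
\def\E{\mathbb E}
\def\reals{\mathbb R}
\def\ind{\mathbb I}
\def\cX{\mathcal X}
\def\hI{\widehat I}
\def\tf{\tilde f}
\def\UMI{{\rm UMI}}
\def\CMI{{\rm CMI}}
\def\hUMI{\widehat{\rm UMI}}
\def\hCMI{\widehat{\rm CMI}}

\begin{document}

\title{Nearest Neighbor Estimators of Conditional Dependence:\\ Consistency via a Covering Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Kannan, Oh and Viswanath introduced weighted $k$-nearest neighbor estimators for the uniform mutual information and the Shannon capacity of a conditional distribution. We give a short proof of their consistency theorems that handles discrete and continuous inputs together. A deterministic covering lemma removes the need for smoothness and tail assumptions, and the range of $k$ becomes wider. For continuous inputs, the original argument tacitly needs the kernel density estimator to behave well at the boundary of the support. We state a weaker condition that suffices, and show by example that the theorem is false if this condition is omitted.
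\end{abstract}

\section{Introduction}

Nearest neighbor estimation of information measures goes back to \cite{KL87} for entropy and to \cite{KSG04} for mutual information. Gao, Kannan, Oh and Viswanath \cite{GKOV16} combined the latter estimator with importance sampling, in order to measure how strongly a cause $X$ could influence an effect $Y$ however $X$ happens to be distributed. They estimate two functionals of the channel $P_{Y|X}$: the mutual information under a uniform input (UMI) and the Shannon capacity (CMI). Their main theorem states that the UMI estimator is consistent. From it they deduce consistency of the CMI estimator for discrete $X$.

Their proof splits the estimator into three entropy estimates. The joint term is handled through \cite{SMH03}, after regularizing the nearest neighbor distances. The marginal density estimates are shown to be accurate at all $N$ samples simultaneously, by Taylor expansions, the conditional laws of the neighbor counts, Bernstein's inequality and a union bound. The argument is then repeated for discrete $X$. Related estimators have since been analyzed under smoothness assumptions in \cite{RK17,GOV18,ZL20}. Smoothness is avoided in \cite{GKOV17}, for an unweighted estimator in the maximum norm with $k\to\infty$.

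Simultaneous accuracy is more than the problem requires. The estimator is an average, so it is enough to know the limit law of two of its terms and to bound the moments of one. This is the standard route to weak laws in geometric probability \cite{PY03}. Lebesgue points and maximal functions replace smoothness in the study of entropy estimation in \cite{BD15,DG21}, and Poisson limits with moment bounds are applied to the estimator of \cite{KSG04} on Gaussian channels in \cite{GW26}. We borrow these ideas. The remaining difficulty is to bound a weighted count of neighbors in the $Y$ coordinate, at a radius chosen in the joint space. The {\bf main contributions} of this paper are as follows.

\begin{itemize}
\item {\em A covering lemma}: Lemma~\ref{lem:cover} bounds such counts for every configuration of points and every choice of weights. It combines the cone argument of \cite{Sto77,BB83} with a Vitali-type selection, taken from the smallest ball upward. It supplies both a moment bound and control of the error in the estimated weights.

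\item {\em UMI and CMI consistency}: One argument covers discrete and continuous $X$, and fixed and growing $k$. For discrete $X$, the conditional densities are arbitrary.

\item {\em A correction}: For continuous $X$, the theorem as printed in \cite{GKOV16} is false (Proposition~\ref{prop:counter}). We therefore state a boundary condition that is absent from its list of hypotheses. The condition is weaker than a property used in its proof, and it holds for the usual kernels on any bounded domain with piecewise smooth boundary.
\end{itemize}

\section{Estimators}
\label{sec:estimator}

Let $Z_i=(X_i,Y_i)$, $1\le i\le N$, be i.i.d.\ copies of $Z=(X,Y)$, with density $f(x,y)=f_X(x)f_{Y|X}(y|x)$ on $\cX\times\reals^{d_y}$. The support $\cX$ is either a subset of $\reals^{d_x}$ with Lebesgue measure $\mu$, or a finite set with counting measure $\mu$. In the finite case we put $d_x=0$ and place distinct letters at infinite distance from each other. In both cases $d=d_x+d_y$ and $\|z-z'\|^2=\|x-x'\|^2+\|y-y'\|^2$. Balls $B(\cdot,r)$ are open, and $c_m$ is the volume of the unit ball of $\reals^m$, with $c_0=1$.

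Let $\rho_i$ be the distance from $Z_i$ to its $k$-th nearest neighbor. Given weights $w_1,\dots,w_N$, put
\[
n_{x,i}=\sum_{j\ne i}\ind\{\|X_j-X_i\|<\rho_i\},\qquad
n_{y,i}=\sum_{j\ne i}w_j\,\ind\{\|Y_j-Y_i\|<\rho_i\},
\]
\begin{equation}
\hI=\frac1N\sum_{i=1}^N w_i\,g_i,\qquad
g_i=\psi(k)+\log\frac{N c_{d_x}c_{d_y}}{c_d\,n_{x,i}\,n_{y,i}},
\label{eq:est}
\end{equation}
where $\psi$ is the digamma function. We set $g_i=0$ if $\rho_i=\infty$. This happens only when a letter occurs at most $k$ times, an event whose probability will tend to zero. The estimators of \cite{GKOV16} are obtained from \eqref{eq:est} by choosing the weights.

\subsection{Uniform Mutual Information}

Write $u=1/\mu(\cX)$ and $f_U(y)=\int_\cX u\,f_{Y|X}(y|x)\,d\mu(x)$. The quantity to be estimated is
\[
\UMI=\int_\cX\int u\,f_{Y|X}(y|x)\log\frac{f_{Y|X}(y|x)}{f_U(y)}\,dy\,d\mu(x).
\]

\noindent{\bf Continuous $\cX$.} For a kernel $K$ and a bandwidth $h$, the estimator $\hUMI$ is $\hI$ with
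\[
w_i=\frac{N/\tf(X_i)}{\sum_j 1/\tf(X_j)},\qquad
\tf(x)=\frac1{Nh^{d_x}}\sum_{j=1}^N K\Big(\frac{X_j-x}{h}\Big).
\]

\noindent{\bf Discrete $\cX$.} Here $n_{x,i}$ counts the other samples carrying the letter $X_i$, and $\hUMI$ is $\hI$ with $w_i=N/(|\cX|\,n_{x,i})$.

\subsection{Capacitated Mutual Information}

Let $\cX$ be finite. Let $I(q)$ be the mutual information across the channel when the input has law $q$, so that $\CMI=\max_q I(q)$. Fix $0<C_1<C_2$ and $\Delta>0$. Let $W_\Delta$ be the finite set of functions $\omega$ on $\cX$ with values in $\{C_1+m\Delta: m=0,\dots,\lceil (C_2-C_1)/\Delta\rceil\}$, and write $\hI(\omega)$ for \eqref{eq:est} with $w_i=\omega(X_i)$. The estimator is\footnote{The definition of $T_\Delta$ in \cite{GKOV16} has misprints in the range of $m$ and in the normalizing sum. We use the form required by the proof given there.}
\[
\hCMI=\max_{\omega\in T_\Delta}\hI(\omega),\qquad
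T_\Delta=\Big\{\omega\in W_\Delta:\Big|\frac1N\sum_i\omega(X_i)-1\Big|\le|\cX|\Delta\Big\}.
\]

\section{Convergence Guarantees}

{\bf Uniform Mutual Information}: We require $f_X$ to be bounded above and away from zero on $\cX$. For continuous $\cX$ we also keep the bandwidth of \cite{GKOV16} and its bound on the posterior density of a uniform input, and we impose the boundary condition mentioned above. These conditions are listed in Assumption~\ref{ass} in Appendix~\ref{app:umi}.

\begin{theorem}
\label{thm:umi}
Let Assumption~\ref{ass} hold. Let $k=k_N\ge1$ satisfy $k/N\to0$, and also $k\to\infty$ if $\cX$ is discrete. Then for every $\varepsilon>0$,
\[
\lim_{N\to\infty}\Pr\big(|\hUMI-\UMI|>\varepsilon\big)=0.
\]
\end{theorem}

This contains both ranges in Theorem~1 of \cite{GKOV16}: a fixed $k>\max\{d_x/d_y,d_y/d_x\}$ for continuous $X$, and $(\log N)^{(1+\delta)d_y}<k<\sqrt N/(5\log N)$ for discrete $X$. The distances $\rho_i$ need no regularization.

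\medskip\noindent
{\bf Capacitated Mutual Information}: The same argument gives Theorem~2 of \cite{GKOV16}, again with fewer assumptions.

\begin{theorem}
\label{thm:cmi}
Let $\cX$ be finite with $f_X>0$, and suppose that a capacity-achieving input $q^*$ satisfies $C_1\le q^*/f_X\le C_2$. If $k\to\infty$ and $k/N\to0$, then for all $\varepsilon,\Delta>0$,
\[
\lim_{N\to\infty}\Pr\big(|\hCMI-\CMI|>\varepsilon+s(\Delta)\big)=0,
\]
where $s(\Delta)=2|\cX|(1+\log|\cX|)\Delta+\Delta^2$.
\end{theorem}

\section{Discussion}

(a) The boundary condition, Assumption~\ref{ass}(d), concerns only the kernel weights. The analysis of these weights in \cite{GKOV16} uses the bound $|\E\tf(x)-f_X(x)|<h$ uniformly over $\cX$. That bound implies our condition, so Theorem~\ref{thm:umi} applies wherever the original argument does. The bound does not follow from the printed assumptions, and it already fails at the ends of an interval. Some extra hypothesis is unavoidable, as the following result shows. Its proof is in Appendix~\ref{app:counter}.

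\begin{proposition}
\label{prop:counter}
Let $d_x=d_y=1$, $k=2$ and $K=\frac12\ind_{[-1,1]}$. There is a distribution satisfying Assumption~1 of \cite{GKOV16} for which $\UMI=0$, while $\Pr(\hUMI<-0.02)\to1$ along a subsequence of sample sizes.
\end{proposition}

(b) The density in this example is smooth except for a jump at the edge of $\cX$. The almost-everywhere Hessian condition of \cite{GKOV16} has to allow such jumps. If $f$ were continuous on all of $\reals^d$, then inequality \eqref{eq:dom} below and dominated convergence would make $f_X$ continuous. This is impossible when $f_X$ is bounded away from zero on a support of finite measure.

(c) We do not claim that our boundary condition is the weakest possible. Like \cite{GKOV16}, we obtain no rate of convergence and do not treat CMI for continuous inputs.

\appendix
\section*{Appendix}

\section{Proof of the UMI consistency in Theorem~\ref{thm:umi}}
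\label{app:umi}

\begin{assumption}
\label{ass}
For both types of alphabet:
\begin{itemize}
\item[$(a)$] $f_X$ is bounded above and away from zero on $\cX$.
\end{itemize}
For continuous $\cX$, in addition:
\begin{itemize}
\item[$(b)$] The posterior density $u\,f_{Y|X}(y|x)/f_U(y)$ is bounded.
\item[$(c)$] $K$ is bounded and integrable, $\int K=1$, and $h=\frac12N^{-1/(2d_x+3)}$.
\item[$(d)$] At least one of the following holds.
\begin{itemize}
\item[$(d1)$] $\liminf_N\inf_{x\in\cX}\E\tf(x)>0$.
\item[$(d2)$] $K\ge0$, $K$ is bounded away from zero near the origin, and $\cX$ is bounded. For some $\alpha>0$, its boundary can be covered by $O(r^{\alpha-d_x})$ balls of radius $r$ as $r\to0$.
\end{itemize}
\end{itemize}
\end{assumption}

Conditions (a)--(c) are among those of \cite{GKOV16}. We use neither its Hessian bounds, nor its bound on $f_{Y|X}$, nor its condition $\int f\log^2f<\infty$.

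Throughout, $C$ denotes constants that do not depend on $N$, $k$ or the variable $t$. There is a constant $L$ such that
\begin{equation}
f(x,y)\le L\,f_X(x)f_Y(y).
\label{eq:dom}
\end{equation}
For discrete $\cX$ take $L=1/\min f_X$. For continuous $\cX$ use (b) together with $f_U\le Cf_Y$, which follows from (a).

Besides elementary probability, we use two classical facts \cite[Theorems 7.4 and 7.7]{Rud87}. The first is the Hardy--Littlewood inequality: for a finite measure $\nu$ on $\reals^m$, the set where $\sup_r r^{-m}\nu(B(x,r))>t$ has volume at most $C\nu(\reals^m)/t$. The second is Lebesgue's theorem: at almost every point, the averages of an integrable function over shrinking balls converge to its value.

We prove consistency for general weights. Let $\omega$ be a measurable function on $\cX$, bounded above and away from zero, and define
\[
f_\omega(y)=\int_\cX\omega(x)f(x,y)\,d\mu(x),\qquad
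\ell(x,y)=\log\frac{f_{Y|X}(y|x)}{f_\omega(y)},\qquad
J(\omega)=\E[\omega(X)\ell(Z)].
\]
Say that the weights {\em approximate} $\omega$ if the pairs $(Z_i,w_i)$ are exchangeable and, for some $\eta>0$ and $p>1$,
\[
\Pr\big(\min_i w_i\ge\eta\big)\to1
\qquad\text{and}\qquad
\frac1N\sum_i|w_i-\omega(X_i)|^p\to0\ \text{ in probability}.
\]

\begin{proposition}
\label{prop:main}
Let $\cX$ be finite or bounded, and assume {\rm(a)} and \eqref{eq:dom}. Let $k$ be as in Theorem~\ref{thm:umi}. If the weights approximate $\omega$, then $J(\omega)$ is finite and $\hI\to J(\omega)$ in probability.
\end{proposition}

Since $J(u/f_X)=\UMI$, Theorem~\ref{thm:umi} follows from this and the next lemma, which is proved in Appendix~\ref{app:weights}.

\begin{lemma}
\label{lem:weights}
Under Assumption~\ref{ass}, $\cX$ is finite or bounded, and the weights of $\hUMI$ approximate $u/f_X$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:main}}

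It suffices to prove convergence along a subsequence of any given subsequence. So we may assume that $k$ is constant or tends to infinity. By resetting every $w_i$ to $\omega(X_i)$ on an event of vanishing probability, and decreasing $\eta$ if necessary, we may also assume that surely
\begin{equation}
\min_i w_i\ge\eta,\qquad
\Big(\frac1N\sum_i|w_i-\omega(X_i)|^p\Big)^{1/p}\le\epsilon_N,
\label{eq:sure}
\end{equation}
for some constants $\epsilon_N\to0$. Put $\phi(r)=\max\{1,r^{-d_x}\}$. The proof rests on three lemmas, the first of which serves to prove the other two.

\begin{lemma}[Covering]
\label{lem:cover}
Let $z_i=(x_i,y_i)$, $1\le i\le N$, be distinct points of $\cX\times\reals^{d_y}$ with $k$-th nearest neighbor distances $\rho_i$. For every finite measure $\nu$ on $\reals^{d_y}$ and every $t>0$,
\[
\#\big\{i:\ \rho_i<\infty,\ \nu(B(y_i,\rho_i))\ge t\,k\,\phi(\rho_i)\big\}\le C\,\nu(\reals^{d_y})/t,
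\]
where $C$ depends only on $\cX$ and the dimensions.
\end{lemma}

\begin{lemma}[Moments]
\label{lem:moments}
For every $q\ge1$, $\limsup_N\E|g_1|^q<\infty$.
\end{lemma}

\begin{lemma}[Limit law]
\label{lem:limit}
Let $\zeta_i=\omega(X_i)g_i$. The pair $(\zeta_1,\zeta_2)$ converges in distribution to two independent copies of $\zeta=\omega(X)(\ell(Z)+\xi)$, where $\xi$ has mean zero and is independent of $Z$.
\end{lemma}

By Lemma~\ref{lem:moments}, the moments in Lemma~\ref{lem:limit} converge as well. Thus $J(\omega)=\E\zeta$ is finite, $\E\zeta_1\to J(\omega)$, $\E\zeta_1\zeta_2\to J(\omega)^2$, and $\E\zeta_1^2$ stays bounded. Expanding the square and using exchangeability gives $\frac1N\sum_i\zeta_i\to J(\omega)$ in $L^2$. Finally, let $q$ be the exponent conjugate to $p$. H\"older's inequality and \eqref{eq:sure} give
\[
\E\Big|\hI-\frac1N\sum_i\zeta_i\Big|\le\epsilon_N\,(\E|g_1|^q)^{1/q}\to0. \tag*{$\square$}
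\]

\subsubsection{Proof of Lemma~\ref{lem:cover}}

Write $B_i=B(z_i,\rho_i)$ when $\rho_i<\infty$. We first recall Stone's argument that {\em no point $z$ lies in more than $Ck$ of the balls $B_i$}. Cover $\reals^d$ by $C$ cones with apex $z$, in each of which all angles at the apex are at most $\pi/3$. (For discrete $\cX$, work in the copy of $\reals^{d_y}$ containing $z$.) Suppose that one cone held $k+1$ centers of balls containing $z$. The one farthest from $z$, say $z_i$, would be within $\|z_i-z\|<\rho_i$ of the other $k$. This contradicts the definition of $\rho_i$.

Call $i$ {\em heavy} if it is counted in the lemma. Go through the heavy indices in order of increasing $\rho_j$, and select $j$ if $B(y_j,\rho_j)$ is disjoint from the balls already selected. Every heavy $i$ can then be assigned to a selected $j$ with
\[
\rho_j\le\rho_i\qquad\text{and}\qquad\|y_i-y_j\|<\rho_i+\rho_j.
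\]

Fix a selected $j$ and put $r=\rho_j$. As $\cX$ is finite or bounded, there is a net of at most $C\phi(r)$ points such that every point of $\cX\times B(y_j,2r)$ is at distance less than $r$ from the net. Let $i$ be assigned to $j$. Move from $y_i$ toward $y_j$ by the distance $\min\{\rho_i-r,\|y_i-y_j\|\}$. The point $y'$ so reached satisfies
\[
y'\in B(y_j,2r)\qquad\text{and}\qquad B((x_i,y'),r)\subseteq B_i,
\]
so $B_i$ contains a point of the net. By the first paragraph, the number of indices assigned to $j$ is therefore at most $Ck\phi(\rho_j)$. Since $j$ is heavy, this is at most $C\nu(B(y_j,\rho_j))/t$. Now sum over the selected balls, which are disjoint. \qed

\medskip
We apply the lemma to $\nu=\sum_ja_j\delta_{Y_j}$, where $a_j\ge0$, the pairs $(Z_j,a_j)$ are exchangeable, and $\sum_ja_j\le AN$ for a nonrandom $A$. Taking expectations gives
\begin{equation}
\Pr\Big(\rho_1<\infty,\ \sum_j a_j\ind\{\|Y_j-Y_1\|<\rho_1\}\ge t\,k\,\phi(\rho_1)\Big)\le \frac{CA}{t}.
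\label{eq:cover}
\end{equation}

\subsubsection{Proof of Lemma~\ref{lem:moments}}

All events in this proof are intersected with $\{\rho_1<\infty\}$, outside of which $g_1=0$. Let $V=n_{x,1}n_{y,1}/(kN)$. Since $|\psi(k)-\log k|\le1$, we have $|g_1|\le C+|\log V|$. It is thus enough to show, for all large $N$ and all $t\ge1$, that
\[
\Pr(V>t^2)\le C/t\qquad\text{and}\qquad\Pr\big(V<\eta/(4t^3)\big)\le C/t.
\]

{\em Large values.} Write
\[
V=\frac{n_{y,1}}{k\,\phi(\rho_1)}\cdot\frac{\phi(\rho_1)\,n_{x,1}}{N}.
\]
The first factor exceeds $t$ with probability at most $C/t$, by \eqref{eq:cover} with $a_j=w_j$. The second is at most $1$ if $\phi(\rho_1)=1$. Otherwise it is at most $\sup_r r^{-d_x}\nu(B(X_1,r))$, where $\nu=\frac1N\sum_{j\ge2}\delta_{X_j}$. Now $X_1$ is independent of $\nu$ and has a bounded density. By the Hardy--Littlewood inequality, this supremum also exceeds $t$ with probability at most $C/t$.

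{\em Small values.} Condition on $Z_1=z=(x,y)$. Let $M_x(r)$ and $M_y(r)$ count the $j\ge2$ with $X_j\in B(x,r)$ and with $Y_j\in B(y,r)$, respectively. These counts are binomial, with success probabilities $F(r)=P_X(B(x,r))$ and $G(r)=P_Y(B(y,r))$. Almost surely both are positive at $r=\rho_1$. Indeed, the nearest neighbor of $z$ is counted in both: in the continuous case it differs from $z$ in each coordinate, and in the discrete case $k\ge2$ and there are no ties. Hence
\[
n_{x,1}n_{y,1}\ge\frac\eta4\,(1+M_x(\rho_1))(1+M_y(\rho_1)).
\]
Choose $r$ with $F(r)G(r)=k/(Nt)$. This is possible by continuity, since $FG$ increases from $0$ to $1$, or to $f_X(x)$ in the discrete case. By \eqref{eq:dom}, the ball $B(z,r)$ has probability at most $Lk/(Nt)$. Moreover, a ${\rm Binomial}(N-1,\theta)$ variable $M$ satisfies $\E[1/(1+M)]\le1/(N\theta)$. Three applications of Markov's inequality give
\[
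\Pr(\rho_1<r)\le\frac Lt,\qquad
\Pr\Big(1+M_x(r)<\frac{NF(r)}t\Big)\le\frac1t,\qquad
\Pr\Big(1+M_y(r)<\frac{NG(r)}t\Big)\le\frac1t.
\]
Outside these three events, $n_{x,1}n_{y,1}\ge\eta N^2F(r)G(r)/(4t^2)=\eta kN/(4t^3)$. \qed

\subsubsection{Proof of Lemma~\ref{lem:limit}}

Put $S_i=Nc_d\rho_i^d f(Z_i)$. When $\rho_i<\infty$, the powers of $\rho_i$ cancel in the identity
\begin{equation}
g_i=\ell(Z_i)+\big(\psi(k)-\log S_i\big)
-\log\frac{n_{x,i}}{Nc_{d_x}\rho_i^{d_x}f_X(X_i)}
-\log\frac{n_{y,i}}{Nc_{d_y}\rho_i^{d_y}f_\omega(Y_i)}.
\label{eq:identity}
\end{equation}
We find the limit of the second term, and then show that the two ratios tend to $1$ in probability. Almost surely $Z_i$, $X_i$ and $Y_i$ are Lebesgue points of $f$, $f_X$ and $f_\omega$ at which these functions are positive. We condition only on such values.

{\em The radius.} Condition on distinct values $Z_1=z_1$ and $Z_2=z_2$, and fix $s_1,s_2>0$. For $i=1,2$, we have $S_i<ks_i$ exactly when the ball about $z_i$ of volume $ks_i/(Nf(z_i))$ contains at least $k$ other samples. These two balls are eventually disjoint, and have probabilities $(1+o(1))ks_i/N$.

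If $k$ is constant, the two counts converge to independent Poisson variables with means $ks_i$. So $S_1,S_2$ converge to independent ${\rm Gamma}(k,1)$ variables, whose logarithms have mean $\psi(k)$. If $k\to\infty$, Chebyshev's inequality gives $S_i/k\to1$, and $\psi(k)-\log k\to0$. In either case the two variables $\psi(k)-\log S_i$ converge to independent copies of a mean-zero variable $\xi$, whose law does not depend on $z_1,z_2$. It also follows that $\log(\rho_1/r_N)$ is tight, where $r_N=(k/N)^{1/d}\to0$.

{\em The counts.} Condition on $Z_1=(x,y)$, and let
\[
R(\tau)=\frac1{Nr_N^{d_y}}\sum_{j\ge2}\omega(X_j)\,\ind\{\|Y_j-y\|<\tau r_N\}.
\]
For fixed $\tau>0$, its mean tends to $c_{d_y}\tau^{d_y}f_\omega(y)$ and its variance is $O(1/(Nr_N^{d_y}))$. The variance tends to zero because
\[
Nr_N^{d_y}=N^{d_x/d}\,k^{d_y/d}\to\infty.
\]
(This is why $k$ must grow when $d_x=0$.) Since $R$ is monotone and its limit is continuous, the convergence in probability is uniform on compact subsets of $(0,\infty)$. By tightness we may substitute $\tau=\rho_1/r_N$. This shows that the second ratio in \eqref{eq:identity} tends to $1$ when each $w_j$ is replaced by $\omega(X_j)$. The same argument in the $X$ coordinate, with unit weights and $Nr_N^{d_x}\to\infty$, shows that the first ratio tends to $1$.

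{\em The weights.} Apply \eqref{eq:cover} with $a_j=|w_j-\omega(X_j)|$ and $A=\epsilon_N$. It shows that replacing $w_j$ by $\omega(X_j)$ changes $n_{y,1}$ by $o_P(k\phi(\rho_1))$. With probability tending to one we have $\rho_1\le1$, and then $k\phi(\rho_1)=N\rho_1^{d_y}(r_N/\rho_1)^d$. So the change is $o_P(N\rho_1^{d_y})$, which does not affect the limit of the second ratio.

By exchangeability the same holds for $i=2$, and the lemma follows from \eqref{eq:identity}. \qed

\section{Proof of the CMI consistency in Theorem~\ref{thm:cmi}}

For $\omega\in W_\Delta$, let $m=m(\omega)=\E\,\omega(X)$, and let $q_\omega=\omega f_X/m$ be the corresponding input law. From the definitions,
\[
J(\omega)=m\,I(q_\omega)-m\log m.
\]
The set $W_\Delta$ is finite. By Proposition~\ref{prop:main} and the law of large numbers, $\hI(\omega)\to J(\omega)$ and $\frac1N\sum_i\omega(X_i)\to m(\omega)$ in probability, uniformly over $W_\Delta$.

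{\em Upper bound.} With probability tending to one, every $\omega\in T_\Delta$ has $|m-1|\le2|\cX|\Delta$. Since $-m\log m\le1-m$ and $0\le\CMI\le\log|\cX|$, each such $\omega$ satisfies
\[
J(\omega)\le m\,\CMI+1-m\le\CMI+s(\Delta).
\]

{\em Lower bound.} Round $q^*/f_X$ up to the grid to obtain $\omega\in W_\Delta$. Then $1\le m<1+\Delta$, so $\omega\in T_\Delta$ with probability tending to one. Also $q_\omega\ge q^*/m$, so $q_\omega$ is a mixture that gives weight $1/m$ to $q^*$. Mutual information is nonnegative and concave in the input law. Hence $mI(q_\omega)\ge\CMI$, and
\[
J(\omega)\ge\CMI-m\log m\ge\CMI-\Delta(1+\Delta)\ge\CMI-s(\Delta). \tag*{$\square$}
\]

\section{Proof of Lemma~\ref{lem:weights}}
\label{app:weights}

For discrete $\cX$, the law of large numbers gives $\max_i|w_i-u/f_X(X_i)|\to0$ in probability, which is enough.

For continuous $\cX$, write $\bar f(x)=\E\tf(x)=\int K(v)f_X(x+hv)\,dv$. This function is bounded uniformly in $N$, and converges to $f_X$ in $L^1$. For each $N$ it vanishes at infinity, being a convolution of two square-integrable functions. So (d1), like (d2), forces $\cX$ to be bounded.

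Given $X_i$, the value $\tf(X_i)$ is an average of $N$ terms of size $O(h^{-d_x})$, of which $N-1$ are independent with mean $\bar f(X_i)$. As $Nh^{2d_x}$ grows like a power of $N$, Hoeffding's inequality and a union bound give $\max_i|\tf(X_i)-\bar f(X_i)|\to0$ in probability. Hence $\max_i\tf(X_i)\le C$ with probability tending to one, and $\frac1N\sum_i|\tf(X_i)-f_X(X_i)|\to0$ in probability. We claim that for some $p>1$,
\begin{equation}
\frac1N\sum_i\Big|\frac1{\tf(X_i)}-\frac1{f_X(X_i)}\Big|^p\to0\quad\text{in probability}.
\label{eq:recip}
\end{equation}
Fix $b>0$. With probability tending to one, every term with $\bar f(X_i)\ge b$ is at most $C|\tf(X_i)-f_X(X_i)|$, so these terms contribute $o_P(1)$. Under (d1) there are no other terms if $b$ is small.

Under (d2), let $K\ge\kappa>0$ on $B(0,r_0)$. If $b$ is small, every $x\in\cX$ with $\bar f(x)<b$ lies within $r_0h$ of the boundary. This region splits into $O(h^{\alpha-d_x})$ cells of diameter less than $r_0h$. In a cell containing $n\ge1$ samples, each has $\tf(X_i)\ge\kappa n/(Nh^{d_x})$. Since $1/f_X(X_i)\le C/\tf(X_i)$, the cell contributes at most
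\[
C\,\frac nN\Big(\frac{Nh^{d_x}}{n}\Big)^p\le Ch^{d_x}N^{p-1}
\]
to \eqref{eq:recip}. The total is $O(h^\alpha N^{p-1})$, which tends to zero for $p$ close to $1$. This proves the claim.

By \eqref{eq:recip} and the law of large numbers, $\frac1N\sum_j1/\tf(X_j)\to\E[1/f_X(X)]=1/u$ in probability. The weight $w_i$ is $1/\tf(X_i)$ divided by this average. So \eqref{eq:recip} and the bound $\tf(X_i)\le C$ give the two required properties. \qed

\section{Proof of Proposition~\ref{prop:counter}}
\label{app:counter}

Let $N_m=2^{7^m}$ for $m\ge1$. Let block $m$ consist of $N_m^3$ closed intervals of equal length and total length $2^{-m}$. Place all the intervals along the line with gaps of length $2$, and let $X$ be uniform on their union $\cX$. Let $Y$ be independent of $X$, with a smooth density supported in $[0,1]$. Then $\UMI=0$ and $f_X=1$ on $\cX$. The densities $f_{Y|X}$ and $u f_{Y|X}/f_U$ are bounded, the Hessians of $f$ and $f_U$ are bounded almost everywhere, and $\int f\log^2f<\infty$. With $h=\frac12N^{-1/5}$, all the assumptions of \cite{GKOV16} hold.

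Take $N=N_m$ with $m\to\infty$, and call a sample {\em far} if it falls in block $m$ or a later one. With probability tending to one, there are at least $N^{3/4}$ far samples, and no two of them share an interval. Each then has $1/\tf(X_i)=2Nh$. The earlier blocks contain at most $\sqrt N$ intervals, so they can be cut into at most $\sqrt N+1/h\le3\sqrt N$ pieces of length at most $h$. Within one piece, the values $1/\tf(X_i)$ sum to at most $2Nh$. Therefore the far samples carry at least a fraction $1-3N^{-1/4}$ of the total weight $N$, and each of them has $w_i\le N^{1/4}$.

Almost surely every sample has $n_{x,i}\ge2$. A far sample has $\rho_i\ge2$, so $n_{y,i}=N-w_i$, and uniformly over such samples
\[
g_i\le\psi(2)+\log\frac{4N}{2\pi(N-N^{1/4})}\to\psi(2)+\log\frac2\pi<-0.028.
\]
For the other samples, note that all the values $\tf(X_j)$ lie in $[1/(2Nh),1/(2h)]$. This gives $n_{y,i}\ge\min_jw_j\ge1/N$, and so $g_i\le C\log N$. Hence, with probability tending to one,
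\[
\hUMI\le-0.028\,(1-3N^{-1/4})+CN^{-1/4}\log N<-0.02. \tag*{$\square$}
\]

\end{document}
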